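\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Bo}{\mathcal{B}_\omega}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Lorentz meets H\"older, Dini and Osgood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that maximal causal curves of an $\alpha$-H\"older Lorentzian metric are $\Cl^{1,\frac{\alpha}{2-\alpha}}$, and that every regular curve of this class is locally maximal for some such metric. A corresponding characterization holds for every modulus of continuity $\omega$. Maximal curves are always $\Cl^1$ exactly when $\sqrt\omega$ satisfies Dini's condition, and they always have a causal character exactly when $\omega$ satisfies Osgood's condition. For Lipschitz metrics we obtain a form of the geodesic equation which is stronger than Filippov's and invariant under $\Cl^{1,1}$-changes of coordinates.
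\end{abstract}

\maketitle

\section{Introduction}

A growing part of Lorentzian geometry deals with metrics that are too rough to have an exponential map. Causality theory is available for continuous metrics \cite{CG12,Sae16}, and Hawking's singularity theorem and comparison results have been extended to Lipschitz metrics \cite{CGHKS25,BS26}. In these settings geodesics are replaced by maximal curves, that is, by causal curves of greatest Lorentzian length between their endpoints. They exist locally for every continuous metric \cite{Sae16,SS18}.

For Lipschitz metrics, Graf and Ling \cite{GL18} showed that a maximal curve is timelike almost everywhere or lightlike almost everywhere. Lange, Lytchak and S\"amann \cite[Thm.\ 1.1, Prop.\ 1.2]{LLS21} proved that it has a $\Cl^{1,1}$-parametrization solving the geodesic equation in Filippov's sense, and that the alternative holds at every point.

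Less is known below the Lipschitz class. Light cones of H\"older metrics may bubble \cite{CG12}, and maximal curves may change their causal character \cite{KS18}. These phenomena disappear for suitable Sobolev metrics with $L^p$-curvature, which become $\Cl^1$ in better coordinates \cite{KRSV26}. For general $\alpha$-H\"older metrics, the best regularity of maximal curves known to us is $\Cl^{1,\frac\alpha4}$, obtained in \cite[Prop.\ 1.3]{LLS21} and described there as probably not optimal. In Riemannian geometry the optimal exponent is $\frac{\alpha}{2-\alpha}$, by a theorem of Lytchak and Yaman \cite{LY06} which builds on \cite{CH70}. Their argument compares a curve with its chords. It does not carry over directly, since a chord need not be causal and the length functional degenerates at the light cone.

In this article we determine the exact regularity of maximal curves for every modulus of continuity of the metric.

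\subsection{Statement of results}
The dimension $n\geq2$ is arbitrary, and no causality condition is imposed. A $\Cl^1$-curve is \emph{regular} if its derivative never vanishes.

\begin{thm}\label{thm:hoelder}
Let $0<\alpha\leq1$ and $\beta=\frac{\alpha}{2-\alpha}$. Every maximal curve of an $\alpha$-H\"older continuous Lorentzian metric has a regular $\Cl^{1,\beta}$-parametrization. Conversely, every regular $\Cl^{1,\beta}$-curve in $\R^n$ is locally a maximal curve of some $\alpha$-H\"older continuous Lorentzian metric.
\end{thm}

The first statement covers lightlike curves and curves which change their causal character. For $\alpha=1$ it is the regularity statement of \cite[Thm.\ 1.1]{LLS21}.

Theorem \ref{thm:hoelder} is a special case of a result on all continuous metrics. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. A metric is of class $\Cl^\omega$ if locally, in charts, its coefficients have a multiple of $\omega$ as modulus of continuity. Locally, every continuous metric belongs to such a class. For $h>0$ let $\theta(h)$ be the positive solution of
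\begin{equation}\label{eq:theta}
\theta(h)^2=\omega\big(h\cdot\theta(h)\big)\;.
\end{equation}
For $\omega(r)=r^\alpha$ this gives $\theta(h)=h^\beta$. We denote by $f_J$ the mean value of a function $f$ over an interval $J$ and set
$$\mo(f,J):=\Big(\frac1{|J|}\int_J\|f-f_J\|^2\Big)^{1/2}\;.$$
Let $\Bo$ be the class of bounded measurable functions $f$ on a compact interval for which $[f]:=\sup_J \mo(f,J)/\theta(|J|)$ is finite.

\begin{thm}\label{thm:main}
Let $\omega$ be any modulus.
\begin{enumerate}
\item Let $\gamma$ be a maximal curve of a metric $g$ of class $\Cl^\omega$. Locally, after a linear change of coordinates, $\gamma$ can be parametrized as a Lipschitz graph $t\mapsto(t,x(t))$ such that $x'$ and the Lorentzian speed $|\gamma'|_g$ belong to $\Bo$.
\item Let $x:[0,1]\to\R^{n-1}$ be Lipschitz with $x'\in\Bo$. Then there is a globally hyperbolic metric of class $\Cl^\omega$ on $\R^n$ for which the graph of $x$ is timelike and is the only maximal curve between its endpoints.
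\end{enumerate}
\end{thm}

In particular, the tangent of a maximal curve of any continuous metric has vanishing mean oscillation, so that corners do not occur. Continuity of the tangent is governed by the integrals
$$D(r):=\int_0^r\frac{\sqrt{\omega(s)}}{s}\,ds\;,\qquad \Theta(h):=\int_0^h\frac{\theta(s)}{s}\,ds\;.$$

\begin{cor}\label{cor:dini}
All maximal curves of all metrics of class $\Cl^\omega$ have regular $\Cl^1$-parametrizations if and only if $D(1)<\infty$. In this case the unit tangent locally has a multiple of $\Theta$ as modulus of continuity, and this modulus is attained.
\end{cor}

The causal character has a different threshold.

\begin{thm}\label{thm:osgood}
The following are equivalent for a modulus $\omega$.
\begin{enumerate}
\item Osgood's condition $\int_0^1\frac{dr}{\omega(r)}=\infty$ holds.
\item Every maximal curve of every metric of class $\Cl^\omega$ is timelike almost everywhere or lightlike almost everywhere.
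\end{enumerate}
If $D(1)<\infty$ and $\int_0^1\frac{dr}{D(r)^2}=\infty$, then the tangent of such a curve is timelike at every point or lightlike at every point.
\end{thm}

If $r^{-\alpha}\omega(r)$ is non-decreasing near $0$ for some $\alpha>0$, then $D^2$ is comparable to $\omega$ near $0$, and the last hypothesis is again Osgood's condition. For instance, maximal curves of a log-Lipschitz metric have a log-Lipschitz tangent whose causal character is the same at all points.

Finally, we strengthen the part of \cite[Thm.\ 1.1]{LLS21} which concerns the geodesic equation. The definitions are given in Section \ref{sec:crit}.

\begin{thm}\label{thm:crit}
A maximal curve of a Lipschitz metric locally has a regular $\Cl^{1,1}$-parametrization in which it is a critical point of the energy in the sense of Clarke. Criticality is invariant under $\Cl^{1,1}$-changes of coordinates and implies the geodesic equation in the sense of Filippov. The latter equation is not invariant under such changes and does not imply criticality.
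\end{thm}

\subsection{Additional comments}
The last sentence of Theorem \ref{thm:crit} settles the question in \cite[Rem.\ 3.1]{LLS21}. It is also asked in \cite[Sec.\ 1.2]{LLS21} whether better coordinates can always make the maximal curves of a Lipschitz metric $\Cl^2$. The following statement confirms the negative answer expected there, and shows that no choice of coordinates improves the exponent in Theorem \ref{thm:hoelder}.

\begin{prop}\label{prop:branch}
For $0<\alpha\leq1$ there is an $\alpha$-H\"older metric with two timelike maximal curves through a point $p$ such that the following holds. In no bilipschitz coordinates around $p$ do both curves have regular parametrizations of class $\Cl^{1,\beta'}$ with $\beta'>\beta$ (if $\alpha<1$), or of class $\Cl^2$ (if $\alpha=1$).
\end{prop}

Several ingredients of the proofs have predecessors. The comparison with chords comes from \cite{CH70,LY06,LLS21}. Making a curve timelike by moving it along a time direction is the idea behind the push-up lemma in \cite{CG12}; see also \cite{GL18}. What we add is a choice of the displacement which at the same time repairs causality and averages the Lorentzian speed. The classes $\Bo$ go back to Campanato and Spanne \cite{Cam63,Spa65}. A Dini condition of a similar kind appears in the regularity theory for minimizers of weighted length \cite{DLM13}. Lightlike curves are treated in Theorem \ref{thm:crit} as limits of timelike ones, as in \cite{LLS21}.

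We do not claim that the parametrization of a lightlike curve in Theorem \ref{thm:crit} is unique up to affine changes; compare \cite{BGG26}. We also do not prove that the hypothesis in the last sentence of Theorem \ref{thm:osgood} is necessary when $D^2$ is not comparable to $\omega$.

\subsection{Structure of the text}
Section \ref{sec:not} fixes notation, and Section \ref{sec:mo} contains two lemmas on mean oscillation. In Section \ref{sec:comp} we prove the comparison lemma through which maximality enters the regularity theory. It is applied to chords in Section \ref{sec:reg}, giving the first half of Theorem \ref{thm:main}. The second half is proved in Section \ref{sec:real}. In Section \ref{sec:char} we apply the comparison lemma to the curve itself and obtain Theorem \ref{thm:osgood}. Section \ref{sec:crit} is devoted to Theorem \ref{thm:crit}, and the remaining statements are deduced in Section \ref{sec:fin}.

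\section{Notation and conventions}\label{sec:not}
Metrics are continuous, time oriented and of signature $(+,-,\dots,-)$. A causal curve is a locally Lipschitz curve whose derivative is non-zero, causal and future directed almost everywhere. Its speed is $|\gamma'|_g=\sqrt{g(\gamma',\gamma')}$ and its length is $\Le(\gamma)=\int|\gamma'|_g$. Subarcs of maximal curves are maximal. We write $\|\cdot\|$ and $u\cdot v$ for the Euclidean norm and scalar product, $T$ for the first coordinate vector and $v_t$ for the first coordinate of $v$. The letter $C$ stands for constants which may change from line to line.

A modulus is subadditive and satisfies $\omega(\lambda r)\leq\lambda\,\omega(r)$ for $\lambda\geq1$. Put $H(r):=r/\sqrt{\omega(r)}$. Then $H(r)/\sqrt r$ is non-decreasing and $H(r)/r$ is non-increasing. Hence $H$ is an increasing homeomorphism of $(0,\infty)$, and \eqref{eq:theta} has the unique positive solution given by $\theta(H(r))=\sqrt{\omega(r)}$. It follows that $\theta$ is non-decreasing, that $\theta(h)\to0$ as $h\to0$, and that $\theta(h)/h$ is non-increasing. Since $\frac12\,d\log r\leq d\log H\leq d\log r$, we have
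\begin{equation}\label{eq:DTheta}
\tfrac12D(r)\leq\Theta(H(r))\leq D(r)\;.
\end{equation}
Replacing $\omega$ by $L\omega$ with $L\geq1$ changes $\theta$ by a factor between $1$ and $L$. Thus it affects none of our statements.

Let $g$ be of class $\Cl^\omega$. After such a replacement and a linear change of coordinates, any point has a convex coordinate neighborhood $U\subset\R^n$ in which $T$ is future directed and
\begin{equation}\label{eq:chart}
\|g_p-\langle\cdot,\cdot\rangle\|\leq\tfrac1{10}\;,\qquad\|g_p-g_{p'}\|\leq\omega(\|p-p'\|)
\end{equation}
for all $p,p'\in U$. Here $\langle\cdot,\cdot\rangle$ is the Minkowski product, and bilinear forms carry the operator norm. In Sections \ref{sec:comp}, \ref{sec:reg} and \ref{sec:char} we work in such a chart.

A $g_p$-causal vector $v$ is future directed if and only if $v_t>0$, and then $\|v\|\leq\frac32v_t$. Any vector with $\|v\|\leq\frac32v_t$ satisfies
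\begin{equation}\label{eq:kappa}
\tfrac34v_t\leq g_p(v,T)\leq\tfrac54v_t\qquad\text{for all }p\in U\;.
\end{equation}
In particular, a causal curve in $U$ can be parametrized as a graph $t\mapsto(t,x(t))$, and then it is $\frac32$-Lipschitz.

Given a curve $\gamma:I\to U$ on a compact interval, we call $J=[a,b]\subset I$ \emph{short} if $U$ contains the closed ball of radius $20|J|$ around $\gamma(a)$. There is some $h_0>0$ such that all intervals of length at most $h_0$ are short.

\section{Mean oscillation}\label{sec:mo}
The mean value minimizes the $L^2$-distance to constants. Hence composing $f$ with an $L$-Lipschitz map increases $\mo(f,J)$ at most by the factor $L$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:means}
\|f_{J'}-f_J\|\leq\sqrt{|J|/|J'|}\cdot\mo(f,J)\qquad\text{for }J'\subset J\;.
\end{equation}
The first lemma is classical \cite{Cam63,Spa65}.

\begin{lem}\label{lem:camp}
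Let $\varphi\geq0$ be such that $\varphi(s)/s$ is non-increasing and integrable at $0$. If $\mo(f,J)\leq\varphi(|J|)$ for all $J\subset I$, then $f$ has a continuous representative, and
$\osc_Jf\leq6\int_0^{|J|}\varphi(s)\frac{ds}{s}$ for all $J\subset I$.
\end{lem}

\begin{proof}
Bisect $J$ repeatedly towards a Lebesgue point $s_0\in J$. By \eqref{eq:means} and $\varphi(h)\leq2\int_{h/2}^h\varphi(s)\frac{ds}s$ we get
$$\|f(s_0)-f_J\|\leq\sqrt2\sum_{k\geq0}\varphi(2^{-k}|J|)\leq2\sqrt2\int_0^{|J|}\varphi(s)\,\frac{ds}{s}\;.$$
Apply this to two Lebesgue points.
\end{proof}

The next inequality is the reason why the class $\Bo$ is exact.

\begin{lem}\label{lem:dual}
Let $p:[0,1]\to\R^k$ belong to $\Bo$, and let $v:[0,1]\to\R^k$ be Lipschitz with $v(0)=v(1)=0$. Then
$$\Big|\int_0^1p\cdot v'\Big|\leq100\,[p]\int_0^1\big(\|v'\|^2+\omega(\|v\|)\big)\;.$$
\end{lem}

\begin{proof}
Fix $\delta>0$ and put $e:=\|v'\|^2+\omega(\|v\|)+\delta$. Call a dyadic interval $J$ \emph{heavy} if $\int_Je\geq|J|\,\theta(|J|)^2$. All sufficiently small dyadic intervals are heavy. So the maximal heavy intervals form a finite partition $\mathcal P$ of $[0,1]$. For $J\in\mathcal P$ we have
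\begin{equation}\label{eq:heavy}
\Big|\int_J(p-p_J)\cdot v'\Big|\leq[p]\,\theta(|J|)\,|J|^{1/2}\Big(\int_Je\Big)^{1/2}\leq[p]\int_Je\;.
\end{equation}
Summation by parts writes the remainder $\sum_J\int_Jp_J\cdot v'$ as the sum of the terms $\pm v(s)\cdot(p_J-p_{J'})$, where $s$ runs through the common endpoints of adjacent intervals $J,J'\in\mathcal P$.

Consider such a pair, with lengths $h=|J|\leq h'=|J'|$. The dyadic parent of $J$ is not heavy. Hence the integral of $\|v'\|$ over it is at most $2h\theta(2h)$, and it contains a point where
$$\omega(\|v\|)<\theta(2h)^2=\omega(2h\theta(2h))\;.$$
At this point $\|v\|<2h\theta(2h)$. Therefore $\|v(s)\|\leq4h\theta(2h)\leq8h\theta(h)$. Comparing $p_J$ and $p_{J'}$ with $p_{J\cup J'}$ by \eqref{eq:means} gives
$$\|p_J-p_{J'}\|\leq2\sqrt{2h'/h}\;[p]\,\theta(2h')\leq6\sqrt{h'/h}\;[p]\,\theta(h')\;.$$
Consequently,
$$|v(s)\cdot(p_J-p_{J'})|\leq48\,[p]\,h'\theta(h')^2\leq48\,[p]\int_{J'}e\;.$$
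Each interval occurs at most twice as $J'$. Together with \eqref{eq:heavy} this yields $|\int p\cdot v'|\leq97\,[p]\int e$. Now let $\delta\to0$.
\end{proof}

\section{Comparison lemma}\label{sec:comp}
In the following lemma the curve $\eta$ is not assumed to be causal. Note that $\kappa$ and $q$ are computed with the metric along $\gamma$.

\begin{lem}\label{lem:comp}
Let $\gamma:I\to U$ be a maximal curve with $\|\gamma'\|\leq2$, let $m:=|\gamma'|_g$, and let $J\subset I$ be short. Let $\eta:J\to\R^n$ be a $2$-Lipschitz curve with the same endpoints as $\gamma|_J$. Set
$$\kappa(s):=g_{\gamma(s)}(\eta'(s),T)\;,\qquad q(s):=g_{\gamma(s)}(\eta'(s),\eta'(s))-(m_J)^2\;,$$
and assume $\kappa\geq\frac12$ almost everywhere. Then
$$\frac1{|J|}\int_J\frac q\kappa\leq800\,\omega(R)\;,\qquad\text{where }R:=\sup_J\|\gamma-\eta\|+\int_J|q|\;.$$
\end{lem}

\begin{proof}
Let $\lambda$ be the mean value of $q/(2\kappa)$ over $J$, and assume that $\lambda>400\,\omega(R)$. Let $w:J\to\R$ be the Lipschitz function which vanishes at both endpoints and satisfies
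$$w'=\lambda-\frac q{2\kappa}\;.$$
By \eqref{eq:chart} we have $|q/(2\kappa)|\leq|q|\leq9$. Thus $|w'|\leq18$ and $|w|\leq\frac12\int_J|w'|\leq\int_J|q|$. The curve $\sigma:=\eta+wT$ has the same endpoints as $\gamma|_J$ and satisfies $\|\sigma'\|\leq20$ and $\|\sigma-\gamma\|\leq R$. It stays in $U$, since $J$ is short.

Almost everywhere we have
$$g_\gamma(\sigma',\sigma')\geq g_\gamma(\eta',\eta')+2w'\kappa=(m_J)^2+2\lambda\kappa\geq(m_J)^2+\lambda\;.$$
Hence
\begin{equation}\label{eq:faster}
g_\sigma(\sigma',\sigma')\geq(m_J)^2+\lambda-400\,\omega(R)>(m_J)^2\;.
\end{equation}
So $\sigma'$ is timelike for both $g_\gamma$ and $g_\sigma$. The reverse Cauchy--Schwarz inequality $g_\gamma(\eta',\eta')\,g_\gamma(T,T)\leq\kappa^2$ holds for any vector $\eta'$. Since $w'\geq-g_\gamma(\eta',\eta')/(2\kappa)$, it gives
$$g_\gamma(\sigma',T)=\kappa+w'g_\gamma(T,T)\geq\frac\kappa2>0\;.$$
Thus $\sigma'_t>0$, and $\sigma$ is future directed. By \eqref{eq:faster}, $\Le(\sigma)>|J|\,m_J=\Le(\gamma|_J)$. This contradicts maximality.
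\end{proof}

\section{Regularity of maximal curves}\label{sec:reg}
We first take for $\eta$ a chord.

\begin{prop}\label{prop:reg}
There is an absolute constant $C$ with the following property. If $\gamma(t)=(t,x(t))$ is a maximal curve in $U$ with speed $m$, then for every short interval $J$
$$\mo(\gamma',J)+\mo(m,J)\leq C\cdot\theta(|J|)\;.$$
\end{prop}

\begin{proof}
All constants in this proof are absolute. Put $h:=|J|$ and
$$u:=(\gamma')_J\;,\quad v:=\gamma'-u\;,\quad\nu:=m-m_J\;,\quad E^2:=\frac1h\int_J\big(\|v\|^2+\nu^2\big)\;.$$
Let $\eta$ be the affinely parametrized chord, so $\eta'=u$. Since $u_t=1$ and $\|u\|\leq\frac32$, we have $\frac34\leq\kappa\leq\frac54$ by \eqref{eq:kappa}. Expanding both sides of $(m_J+\nu)^2=g_\gamma(u+v,u+v)$ gives
\begin{equation}\label{eq:q}
q=\big(\nu^2-g_\gamma(v,v)\big)+2m_J\,\nu-2g_\gamma(u,v)\;.
\end{equation}
All quantities here are bounded, so $|q|\leq C(|\nu|+\|v\|)$. Moreover, $\|\gamma-\eta\|\leq\int_J\|v\|$. Thus $R\leq ChE$ in Lemma \ref{lem:comp}.

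Next we bound the mean of $q/\kappa$ from below. Since $v_t=0$, we have $-g_\gamma(v,v)\geq\frac9{10}\|v\|^2$. So the first term in \eqref{eq:q} contributes at least $\frac12E^2$. The function $m_J/\kappa$ and the covector $g_\gamma(u,\cdot)/\kappa$ oscillate on $J$ by at most $C\omega(h)$, while $\nu$ and $v$ have mean value zero. So the other two terms contribute at least $-C\omega(h)E$. Lemma \ref{lem:comp} now yields
\begin{equation}\label{eq:E}
E^2\leq C\,\omega(h)\,E+C\,\omega(hE)\;.
\end{equation}

Write $\theta=\theta(h)$. Since $E$ is bounded, there is nothing to prove if $\theta\geq1$ or $E\leq\theta$. Otherwise, concavity and \eqref{eq:theta} give
$$\omega(h)\leq\frac{\omega(h\theta)}\theta=\theta\;,\qquad\omega(hE)\leq\frac E\theta\,\omega(h\theta)=E\theta\;.$$
Inserting this in \eqref{eq:E} we obtain $E\leq C\theta$.
\end{proof}

On intervals of length at least $h_0$, an estimate of the same form follows from the boundedness of $\gamma'$ and $m$. This proves part (1) of Theorem \ref{thm:main}.

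\begin{cor}\label{cor:C1}
Let $D(1)<\infty$, and let $\gamma$ be a maximal curve of a metric of class $\Cl^\omega$, parametrized by arclength of a smooth Riemannian metric. Then $\gamma$ is $\Cl^1$, and locally $\|\gamma'(s)-\gamma'(s')\|\leq C\,\Theta(|s-s'|)$.
\end{cor}

\begin{proof}
For the graph parametrization in a chart, the estimate follows from Proposition \ref{prop:reg}, Lemma \ref{lem:camp} and \eqref{eq:DTheta}. The function $\Theta$ is concave and positive on $(0,\infty)$. Hence the estimate survives the smooth normalization of the tangent and the bilipschitz change of parameter.
\end{proof}

\section{Prescribing a maximal curve}\label{sec:real}
We prove part (2) of Theorem \ref{thm:main} by making time run more slowly away from the given curve.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Extend $x$ by constants to $\R$, and let $\Lambda$ be its Lipschitz constant. Put $B:=1+200\,[x']$ and $K:=4B^2+2$. Choose $0<\epsilon\leq1$ with $\epsilon\Lambda^2\leq\frac14$ and $4\sqrt\epsilon\,K\omega(1)\leq1$. On $\R\times\R^{n-1}$ define
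$$g:=(1-f)\,dt^2-\epsilon\|dy\|^2\;,\qquad f(t,y):=\min\big\{\epsilon K\omega(\|y-x(t)\|),\tfrac12\big\}\;.$$
This metric is of class $\Cl^\omega$. Its causal cones are contained in those of the flat metric $dt^2-\epsilon\|dy\|^2$. So the level sets of $t$ are Cauchy hypersurfaces, and $g$ is globally hyperbolic \cite[Sec.\ 5]{Sae16}. The curve $\gamma(t)=(t,x(t))$, $t\in[0,1]$, is timelike with speed $\ell(x')$, where $\ell(\xi):=\sqrt{1-\epsilon\|\xi\|^2}$.

Let $\sigma(t)=(t,y(t))$ be any causal curve with the same endpoints, and put $v:=y-x$. Then $\|y'\|\leq\epsilon^{-1/2}$ and $\|v\|\leq2\epsilon^{-1/2}$. Hence $\epsilon K\omega(\|v\|)\leq2\sqrt\epsilon K\omega(1)\leq\frac12$, so that $f\circ\sigma=\epsilon K\omega(\|v\|)$. The function $\ell$ is at most $1$, has gradient $-\epsilon\xi/\ell(\xi)$, and has Hessian at most $-\epsilon\cdot\mathrm{Id}$. With $p:=x'/\ell(x')$ we deduce
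\begin{equation}\label{eq:speed}
|\sigma'|_g\leq\ell(y')-\frac{f\circ\sigma}2\leq\ell(x')-\epsilon\Big(p\cdot v'+\frac12\|v'\|^2+\frac K2\,\omega(\|v\|)\Big)\;.
\end{equation}
The map $\xi\mapsto\xi/\ell(\xi)$ is $2$-Lipschitz on the ball of radius $\Lambda$. Thus $100\,[p]\leq B$. Lemma \ref{lem:dual}, applied to $v/(2B)$, gives
$$\Big|\int_0^1p\cdot v'\Big|\leq\frac12\int_0^1\|v'\|^2+2B^2\int_0^1\omega(\|v\|)\;.$$
Integrating \eqref{eq:speed} we arrive at $\Le(\sigma)\leq\Le(\gamma)-\epsilon\int_0^1\omega(\|v\|)$. So $\sigma$ is strictly shorter than $\gamma$ unless $v=0$.
\end{proof}

\begin{rem}
In dimension at least three, lightlike maximal curves are no more regular than timelike ones. Indeed, if $\gamma$ is maximal for $g$ and $z'=|\gamma'|_g$, then $(\gamma,z)$ is lightlike for $g-dz^2$. Any causal curve $(\sigma,\zeta)$ with the same endpoints satisfies $\zeta'\leq|\sigma'|_g$ and $\int\zeta'=\Le(\gamma)\geq\Le(\sigma)$. So it is lightlike too, and $(\gamma,z)$ is maximal.
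\end{rem}

\section{Causal character}\label{sec:char}
Let $\gamma:I\to U$ be a maximal curve on a compact interval. In this section we parametrize it so that $g(\gamma',T)=1$ almost everywhere. By \eqref{eq:kappa} this is a bilipschitz change of the graph parametrization, and $\|\gamma'\|\leq2$. Let $m$ be the speed in this parametrization.

We apply Lemma \ref{lem:comp} with $\eta=\gamma$. Then $\kappa=1$, $q=m^2-(m_J)^2$ and $R\leq2\int_Jm^2$. Hence, with $C_0:=1600$,
\begin{equation}\label{eq:var}
\int_J(m-m_J)^2\leq C_0\,|J|\;\omega\Big(\int_Jm^2\Big)\qquad\text{whenever }|J|\leq h_0\;.
\end{equation}
The next two propositions are consequences of this inequality, which is unchanged when the direction of $I$ is reversed.

\begin{prop}\label{prop:ae}
If $\int_0^1\frac{dr}{\omega(r)}=\infty$, then $m=0$ almost everywhere or $m>0$ almost everywhere.
\end{prop}

\begin{proof}
Let $Z:=\{m=0\}$. We claim that $m=0$ almost everywhere on $[a,b]$, provided that $b-a\leq h_0$ and
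\begin{equation}\label{eq:dens}
|Z\cap[a,s]|\geq\tfrac12(s-a)\qquad\text{for all }s\in[a,b]\;.
\end{equation}
Put $N(s):=\int_a^sm^2$ and assume $N(b)>0$. Let $r_k:=5^{-k}N(b)$, and choose points $b=s_0>s_1>\dots$ with $N(s_k)=r_k$. Fix $k\geq1$ and write $h:=s_{k-1}-s_k$.

If $h\geq s_k-a$, we take $J=[a,s_k]$. By \eqref{eq:dens} and the Cauchy--Schwarz inequality, $|J|(m_J)^2\leq r_k/2$. Thus $\int_J(m-m_J)^2\geq r_k/2$.

If $h<s_k-a$, we take $J=[s_k-h,s_k+h]$. The $L^2$-norm of $m$ is at most $\sqrt{r_k}$ on the left half of $J$ and equals $2\sqrt{r_k}$ on the right half. The constant $m_J$ has the same norm on both halves. So the triangle inequality again gives $\int_J(m-m_J)^2\geq r_k/2$.

In both cases $|J|\leq2h$ and $\int_Jm^2\leq5r_k$. Now \eqref{eq:var} implies $r_k\leq20C_0h\,\omega(r_k)$, and therefore
$$\int_{r_k}^{r_{k-1}}\frac{dr}{\omega(r)}\leq\frac{4r_k}{\omega(r_k)}\leq80C_0\,(s_{k-1}-s_k)\;.$$
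Summing over $k$ contradicts Osgood's condition. This proves the claim.

Suppose that $|Z|>0$. Applying the claim at a density point of $Z$, we find a non-degenerate interval on which $m=0$ almost everywhere. Take a maximal such interval. If its right endpoint $c$ were interior to $I$, then \eqref{eq:dens} would hold on $[c-\rho,c+\rho]$ for small $\rho>0$, and the claim would contradict maximality. The left endpoint is treated symmetrically. So the interval is all of $I$.
\end{proof}

\begin{prop}\label{prop:everywhere}
If $D(1)<\infty$ and $\int_0^1\frac{dr}{D(r)^2}=\infty$, then $m$ is continuous and vanishes everywhere or nowhere.
\end{prop}

\begin{proof}
By Corollary \ref{cor:C1}, the curve $\gamma$ is $\Cl^1$ in the present parametrization, so $m$ is continuous. Let $|J|\leq h_0$ and $S:=\sup_Jm^2$. By \eqref{eq:var}, Lemma \ref{lem:camp} applies on $J$ with $\varphi(s)=40\sqrt{\omega(sS)}$. With $C_1:=240$ this gives
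\begin{equation}\label{eq:osc}
\osc_Jm\leq C_1\,D\big(|J|\cdot\sup\nolimits_Jm^2\big)\;.
\end{equation}
Assume that the statement fails. By symmetry, there are $a<b\leq a+h_0$ with $m(a)=0<m(b)$. Put $\mu_k:=2^{-k}m(b)$, and let $s_k$ be the first point of $[a,b]$ with $m(s_k)=\mu_k$. Define $\rho_k$ by $2C_1D(\rho_k)=\mu_k$; these numbers decrease to $0$. On $[s_{k+1},s_k]$ the function $m$ has supremum $\mu_k$ and oscillation at least $\mu_k/2$. So \eqref{eq:osc} yields $\rho_k\leq(s_k-s_{k+1})\mu_k^2$. Hence
$$\int_{\rho_{k+1}}^{\rho_k}\frac{dr}{D(r)^2}\leq\frac{\rho_k}{D(\rho_{k+1})^2}\leq16C_1^2\,(s_k-s_{k+1})\;.$$
Summing over $k$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osgood}]
The parameter interval of a curve is connected. So Propositions \ref{prop:ae} and \ref{prop:everywhere} show that (1) implies (2) and prove the last assertion.

If (1) fails, we use a variant of the bubbling example of \cite{CG12,KS18}. In coordinates $(v,u,y)\in\R\times\R\times\R^{n-2}$ let
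$$g:=dv\,\big(du-\omega(|u|)\,dv\big)-\|dy\|^2\;,$$
oriented so that causal curves satisfy $v'\geq0$ and $u'\geq\omega(|u|)v'$. Where $u\neq0$, the inequality of arithmetic and geometric means bounds the speed of a causal curve by $u'/(2\sqrt{\omega(|u|)})$. On the set $\{u=0\}$ we have $u'=0$ almost everywhere, and the speed vanishes. Thus the length is at most $\int du/(2\sqrt{\omega(|u|)})$, taken between the $u$-coordinates of the endpoints. Equality holds if $y=0$ and $u'=2\omega(|u|)v'$.

Consider the curve in $\{y=0\}$ given by $u=0$ for $v\leq0$ and by $v=\int_0^u\frac{dr}{2\omega(r)}$ for $v\geq0$. It satisfies this equation and is therefore maximal. It is lightlike for $v<0$ and timelike for $v>0$.
\end{proof}

\section{Critical curves}\label{sec:crit}
In this section $g$ is Lipschitz on an open set $U\subset\R^n$, so its Christoffel symbol $\Gamma$ is defined almost everywhere and locally bounded. A curve $\gamma$ with absolutely continuous derivative is a \emph{Filippov geodesic} if the following holds for almost every $s$: for every $\delta>0$ and every null set $N\subset U$, the vector $-\gamma''(s)$ lies in the closed convex hull of
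$$\big\{\Gamma_y(\gamma'(s),\gamma'(s))\;:\;y\notin N,\ \|y-\gamma(s)\|<\delta\big\}\;.$$
Letting the velocity vary as well, as in \cite{Fil88,LLS21}, gives the same notion, because $\Gamma$ is locally bounded.

Let $X$ be the Banach space of Lipschitz maps from a compact interval $I$ to $\R^n$. The energy $\En(\sigma):=\frac12\int_Ig_\sigma(\sigma',\sigma')$ is locally Lipschitz on the open subset of curves in $U$. Its generalized derivative in the sense of Clarke \cite{Cla90} is
$$\En^\circ(\gamma;V):=\limsup_{\sigma\to\gamma,\ \tau\downarrow0}\frac{\En(\sigma+\tau V)-\En(\sigma)}\tau\;,$$
where $\sigma\to\gamma$ in $X$. It is upper semicontinuous in $\gamma$. We call $\gamma$ \emph{critical} if $\En^\circ(\gamma;V)\geq0$ for all $V\in X$ vanishing at the endpoints. Subarcs of critical curves are critical.

For $\sigma$ near a given curve, $W$ in a bounded subset of $X$ and small $\tau>0$, the Lipschitz bound on $g$ gives
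\begin{equation}\label{eq:exp}
\Big|\En(\sigma+\tau W)-\En(\sigma)-\tau\int_Ig_\sigma(\sigma',W')\Big|\leq C\tau\int_I\|W\|+C\tau^2\;.
\end{equation}

\begin{lem}\label{lem:inv}
If $\gamma$ is critical for $g$ and $\phi$ is a $\Cl^{1,1}$-diffeomorphism, then $\phi\circ\gamma$ is critical for $\tilde g:=\phi_*g$.
\end{lem}

\begin{proof}
The energy of $\tilde g$ satisfies $\tilde\En(\phi\circ\sigma)=\En(\sigma)$. Given $\tilde V\in X$ vanishing at the endpoints, put $V:=(d\phi_\gamma)^{-1}\tilde V\in X$. Then $\phi\circ(\sigma+\tau V)=\tilde\sigma+\tau W$, where
$$\tilde\sigma:=\phi\circ\sigma+\tau\tilde V\;,\qquad W:=\int_0^1\big(d\phi_{\sigma+r\tau V}-d\phi_\gamma\big)V\,dr\;.$$
As $\sigma\to\gamma$ and $\tau\downarrow0$, both $\phi\circ\sigma$ and $\tilde\sigma$ converge to $\phi\circ\gamma$ in $X$. The field $W$ stays bounded in $X$ and tends to $0$ uniformly, so $W'\to0$ weakly in $L^2$. By \eqref{eq:exp}, $\tilde\En(\tilde\sigma+\tau W)-\tilde\En(\tilde\sigma)=o(\tau)$. Hence $\tilde\En^\circ(\phi\circ\gamma;\tilde V)\geq\En^\circ(\gamma;V)\geq0$.
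\end{proof}

\begin{lem}\label{lem:fil}
Every critical curve is $\Cl^{1,1}$ and is a Filippov geodesic.
\end{lem}

\begin{proof}
Criticality and \eqref{eq:exp}, applied to $\pm V$, give $|\int g_\gamma(\gamma',V')|\leq C\int\|V\|$ for all $V$ vanishing at the endpoints. So $g_\gamma(\gamma',\cdot)$ is Lipschitz, and hence so is $\gamma'$.

Fix $e\in\R^n$ and a smooth function $\chi\geq0$ vanishing at the endpoints, and let $V:=\chi e$. Put
$$F_\delta(s):=\esssup_{\|y-\gamma(s)\|<\delta}\Big(-g_{\gamma(s)}\big(\gamma''(s)+\Gamma_y(\gamma'(s),\gamma'(s)),e\big)\Big)\;.$$
By the Koszul formula,
$$B_y(v,e):=g_y(\Gamma_y(v,v),e)=(\partial_vg)_y(v,e)-\tfrac12(\partial_eg)_y(v,v)\;.$$
Let $g^\epsilon$ be a mollification of $g$ at scale $\epsilon<\delta$, with energy $\En^\epsilon$. The corresponding expression $B^\epsilon$ is the mollification of $B$ in $y$. For $\|\sigma-\gamma\|_X<\delta$ we compute
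\begin{align*}
d\En^\epsilon(\sigma)V&=\int_I\Big(g^\epsilon_\sigma(\sigma',V')+(g^\epsilon\circ\sigma)'(\sigma',V)-B^\epsilon_\sigma(\sigma',V)\Big)\\
&=-\int_I\Big(g^\epsilon_\sigma(\gamma'',V)+B^\epsilon_\sigma(\gamma',V)\Big)+O(\delta)\;\leq\;\int_I\chi F_{2\delta}+O(\delta)\;.
\end{align*}
In the second step we replaced the argument $\sigma'$ by $\gamma'$ and integrated by parts. The errors are uniform in $\epsilon$, since the first derivatives of $g^\epsilon$ are uniformly bounded.

Integrating along segments in the direction $V$ and letting $\epsilon\to0$, we get
$$0\leq\En^\circ(\gamma;V)\leq\int_I\chi F_{2\delta}+O(\delta)\;.$$
The bounded functions $F_\delta$ decrease as $\delta\downarrow0$, and $\chi$ is arbitrary. So for almost every $s$ we have $F_\delta(s)\geq0$ for all $\delta>0$. This holds simultaneously for all $e\in\mathbb Q^n$, and by continuity for all $e$. Thus no hyperplane strictly separates $-\gamma''(s)$ from any of the convex hulls in the definition.
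\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $\gamma$ be maximal. We first find a regular critical parametrization; it is $\Cl^{1,1}$ by Lemma \ref{lem:fil}.

Suppose that $\Le(\gamma)>0$. By Corollary \ref{cor:C1} and Theorem \ref{thm:osgood}, $\gamma$ has a $\Cl^1$-parametrization of constant speed $c>0$. For $\sigma$ near $\gamma$ in $X$,
$$\En(\sigma)=c\,\Le(\sigma)-\tfrac12c^2|I|+\tfrac12\int_I(|\sigma'|_g-c)^2\;.$$
If $V$ vanishes at the endpoints, maximality therefore gives $\En(\gamma-\tau V)\leq\En(\gamma)+C\tau^2$. Choosing $\sigma=\gamma-\tau V$ in the definition of $\En^\circ$, we see that $\gamma$ is critical.

Suppose that $\Le(\gamma)=0$. Locally we write $\gamma(t)=(t,x(t))$ for $t\in[a,b]$, extend $x$ by constants, and set
$$\rho(t,y):=\|y-x(t)\|^2\;,\qquad g_k:=g+\big(\tfrac1k-\rho\big)\,dt^2\;.$$
On a sufficiently small chart $U$ and for large $k$, the metrics $g_k$ satisfy \eqref{eq:chart} with a common linear modulus. We may assume that $[a,b]$ is short. Then the $g_k$-causal graphs in $U$ from $\gamma(a)$ to $\gamma(b)$ stay in a compact subset of $U$ and form a compact family. By the existence theorem for continuous metrics \cite[Prop.\ 6.4]{Sae16}, such a family contains a curve $\gamma_k$ of maximal length. Since $\gamma$ is $g_k$-timelike, $\gamma_k$ has positive $g_k$-length. By the first case it has a regular parametrization on $[0,1]$ which is critical for the energy $\En_k$ of $g_k$.

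Lemma \ref{lem:fil} gives $\|\gamma_k''\|\leq C\|\gamma_k'\|^2$, and hence $|(\log\|\gamma_k'\|)'|\leq C\|\gamma_k'\|$, uniformly in $k$. The Euclidean length of $\gamma_k$ lies between $b-a$ and $\frac32(b-a)$. So $\|\gamma_k'\|$ is bounded above and away from $0$, uniformly in $k$. A subsequence converges in $\Cl^1$ to a regular curve $\bar\gamma$ with
$$\bar\gamma'_t>0\;,\qquad g(\bar\gamma',\bar\gamma')\geq(\rho\circ\bar\gamma)\,(\bar\gamma_t')^2\;.$$
This curve is $g$-causal and has the endpoints of $\gamma$, so it has length $0$. Thus $\rho\circ\bar\gamma=0$, and $\bar\gamma$ is a reparametrization of $\gamma$.

Both $\rho$ and its local Lipschitz constant tend to $0$ on approaching the image of $\gamma$. Hence the local Lipschitz constant of $\En_k-\En$ at $\gamma_k$ tends to $0$, and $\En^\circ(\gamma_k;V)\geq-o(1)$ for each $V$ vanishing at the endpoints. By upper semicontinuity, $\bar\gamma$ is critical.

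In view of Lemmas \ref{lem:inv} and \ref{lem:fil}, only the last sentence of the theorem remains. Choose $\psi\in\Cl^{1,1}(\R)$ such that $\psi''=\pm1$ almost everywhere and each of the two values is taken on a set of positive measure in every interval. Let $g$ be the pullback of the Minkowski metric under $\phi(t,x,y)=(t,x+\psi(t),y)$, where $y\in\R^{n-2}$. Then $\Gamma(v,v)=(0,\psi''(t)v_t^2,0)$. So $s\mapsto(s,0,0)$ is a Filippov geodesic of $g$. Its image $s\mapsto(s,\psi(s),0)$ is not a geodesic of Minkowski space. By Lemmas \ref{lem:inv} and \ref{lem:fil}, the curve is not critical.
\end{proof}

\section{Final arguments}\label{sec:fin}

\begin{proof}[Proof of Theorem \ref{thm:hoelder}]
For $\omega(r)=r^\alpha$ we have $\theta(h)=h^\beta$ and $\Theta(h)=h^\beta/\beta$. So the first statement follows from Corollary \ref{cor:C1}. A regular $\Cl^{1,\beta}$-curve is locally, after an affine change of coordinates, the graph of a $\Cl^{1,\beta}$-function $x$ on $[0,1]$. Then $x'\in\Bo$, and Theorem \ref{thm:main} (2) applies.
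\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dini}]
By Corollary \ref{cor:C1}, only examples are needed. Following \cite{Spa65}, put $\Phi(t):=\int_t^1\theta(s)\frac{ds}s$. Let $J=[a,a+h]\subset[0,1]$. Since $\theta(s)/s$ is non-increasing and $\theta$ is non-decreasing, we have for $t\in(a,a+h]$
\begin{equation}\label{eq:log}
0\leq\Phi(t)-\Phi(a+h)\leq\int_{t-a}^h\theta(s)\,\frac{ds}s\leq\theta(h)\log\frac h{t-a}\;.
\end{equation}
Hence $\mo(\Phi,J)\leq\sqrt2\,\theta(h)$. In the following examples, $x$ takes values in a coordinate axis and $x(0)=0$.

If $D(1)<\infty$, then $\Phi$ is bounded, and we apply Theorem \ref{thm:main} (2) with $x'=\Phi$. The resulting maximal curve satisfies $|x'(h)-x'(0)|=\Theta(h)$.

If $D(1)=\infty$, then $\Phi(t)\to\infty$ as $t\to0$ by \eqref{eq:DTheta}, and we take $x'=\sin\Phi\in\Bo$. By \eqref{eq:log} with $a=0$, we have $|x(h)/h-\sin\Phi(h)|\leq\theta(h)$. So $x(h)/h$ has no limit as $h\to0$, and the resulting maximal curve has no tangent line at the origin.
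\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:branch}]
On $\{|x|<1\}\subset\R\times\R\times\R^{n-2}$ consider
$$g:=(1-|x|^\alpha)(dt^2-dx^2)-\|dy\|^2\;.$$
The identity
$$(t'-|x|^{\alpha/2}x')^2-(1-|x|^\alpha)(t'^2-x'^2)=(|x|^{\alpha/2}t'-x')^2$$
shows that the speed of a causal curve is at most $t'-|x|^{\alpha/2}x'$. The integral of this expression depends only on the endpoints. Hence every solution of $dx/dt=|x|^{\alpha/2}$, $y=0$, is a timelike maximal curve. Two solutions are $x=0$ and
$$x=\big((1-\tfrac\alpha2)\max\{t,0\}\big)^{1+\beta}\;.$$

Suppose that, in some bilipschitz coordinates around the origin, both curves have regular parametrizations of the class in question. Then so are their parametrizations by Euclidean arclength $s$ in these coordinates, measured from the origin. These agree for $s\leq0$, so by Taylor's theorem they differ by $o(s^{1+\beta})$ as $s\downarrow0$. On the other hand, the distance from the point with parameter $s>0$ on the second curve to the first curve is comparable to $s^{1+\beta}$, since this is so in the original coordinates. This is a contradiction.
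\end{proof}

\begin{thebibliography}{CGH$^+$25}

\bibitem[BGG26]{BGG26} S.~Burgos, L.~Garc\'ia-Heveling and M.~Graf, \emph{On the affine parametrization of null geodesics in low regularity}, arXiv:2608.24609.

\bibitem[BS26]{BS26} M.~Braun and M.~S\'alamo Candal, \emph{Comparison theory for Lipschitz spacetimes}, arXiv:2603.24195.

\bibitem[Cam63]{Cam63} S.~Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 175--188.

\bibitem[CG12]{CG12} P.~T. Chru\'sciel and J.~D.~E. Grant, \emph{On Lorentzian causality with continuous metrics}, Class. Quantum Grav. 29 (2012), 145001.

\bibitem[CGH$^+$25]{CGHKS25} M.~Calisti, M.~Graf, E.~Hafemann, M.~Kunzinger and R.~Steinbauer, \emph{Hawking's singularity theorem for Lipschitz Lorentzian metrics}, arXiv:2501.18450.

\bibitem[CH70]{CH70} E.~Calabi and P.~Hartman, \emph{On the smoothness of isometries}, Duke Math. J. 37 (1970), 741--750.

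\bibitem[Cla90]{Cla90} F.~H. Clarke, \emph{Optimization and nonsmooth analysis}, second edition, SIAM, 1990.

\bibitem[DLM13]{DLM13} T.~De Pauw, A.~Lemenant and V.~Millot, \emph{On sets minimizing their weighted length in uniformly convex separable Banach spaces}, arXiv:1311.1392.

\bibitem[Fil88]{Fil88} A.~F. Filippov, \emph{Differential equations with discontinuous righthand sides}, Kluwer, 1988.

\bibitem[GL18]{GL18} M.~Graf and E.~Ling, \emph{Maximizers in Lipschitz spacetimes are either timelike or null}, Class. Quantum Grav. 35 (2018), 087001.

\bibitem[KRSV26]{KRSV26} M.~Kunzinger, M.~Reintjes, R.~Steinbauer and I.~Vega-Gonz\'alez, \emph{The Hawking singularity theorem for H\"older continuous metrics with $L^p$-bounded curvature}, arXiv:2604.27023.

\bibitem[KS18]{KS18} M.~Kunzinger and C.~S\"amann, \emph{Lorentzian length spaces}, Ann. Global Anal. Geom. 54 (2018), 399--447.

\bibitem[LLS21]{LLS21} C.~Lange, A.~Lytchak and C.~S\"amann, \emph{Lorentz meets Lipschitz}, Adv. Theor. Math. Phys. 25 (2021), 2141--2170; arXiv:2009.08834.

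\bibitem[LY06]{LY06} A.~Lytchak and A.~Yaman, \emph{On H\"older continuous Riemannian and Finsler metrics}, Trans. Amer. Math. Soc. 358 (2006), 2917--2926.

\bibitem[S\"am16]{Sae16} C.~S\"amann, \emph{Global hyperbolicity for spacetimes with continuous metrics}, Ann. Henri Poincar\'e 17 (2016), 1429--1455.

\bibitem[Spa65]{Spa65} S.~Spanne, \emph{Some function spaces defined using the mean oscillation over cubes}, Ann. Scuola Norm. Sup. Pisa (3) 19 (1965), 593--608.

\bibitem[SS18]{SS18} C.~S\"amann and R.~Steinbauer, \emph{On geodesics in low regularity}, J. Phys. Conf. Ser. 968 (2018), 012010.

\end{thebibliography}

\end{document}
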